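# Evolving black holes conformal to Kerr: the expansion histories allowed by the null energy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the metrics $\Omega^2\hat g$, where $\hat g$ is a Kerr black hole of mass $m$ and any spin, and $\Omega$ is an arbitrary positive function of all four coordinates. We assume the null energy condition and the completeness of escaping light rays. We prove that, outside the polar photon orbit, $\Omega$ either converges exponentially to a constant or grows at least exponentially in conformal time, on a time scale of at most $1000m$. Exponential freezing, which Mello, Maciel and Zanchin found for one time slicing of Schwarzschild, is thus forced on every bounded factor. An unbounded scale factor $a(t)$ with infinite conformal lifetime can be followed near some black hole of this class if and only if $\liminf a(t)/t>0$. This excludes radiation and dust universes, for which we also find the size of the unavoidable violation. For subextremal Kerr–Newman seeds, a decelerating power-law model obeying the null energy condition at late times exists if and only if the charge is nonzero.

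## I. Introduction

Stationary black holes and homogeneous universes are both well described by exact solutions of general relativity, but they are hard to combine in one metric. Besides the constructions of McVittie [1] and of Einstein and Straus [2], a popular method is to multiply a stationary *seed* by a time-dependent conformal factor. The light cones of the seed are kept, and the far region can be made to approach a flat Friedmann–Lemaître–Robertson–Walker (FLRW) universe.

Thakurta [3] took the factor to depend on the Boyer–Lindquist time. Mello, Maciel and Zanchin [4] classified the nonrotating case. They found no black hole for unbounded scale factors (see also [5]). For bounded ones with $\dot a\sim e^{-t/\tau}$, they found a black-hole horizon when $\tau<2m$. They stressed that the construction depends on the slicing, and proposed applying it to other seeds such as Kerr.

Other slicings do give a regular horizon with an unbounded factor. Examples are the Sultana–Dyer [6] and Culetu [7] metrics and the rotating metric of Babichev, Charmousis and Lecoeur [8]. Charged seeds were considered in [9, 10]. The difficulty then moves to the source. Sato, Maeda and Harada [11] showed that, in decelerating power-law universes, both the Sultana–Dyer and the Culetu classes violate all the standard energy conditions at late times. Results of this kind treat one slicing at a time. They leave open whether another slicing, a factor without symmetry, or rotation would give an acceptable model.

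Here we answer this question for all conformal factors and all spins. The starting point is known: over a vacuum seed, the null energy condition (NEC) says that $1/\Omega$ is convex along light rays. Folkestad and Hernández-Cuenca [12] deduced from the focusing equation that a factor bounded away from zero is then constant along any complete null geodesic of the seed. That argument needs the whole geodesic, so it is not available after a big bang. We use instead the comparison method familiar from maximum principles [13], applied to three families of rays in a shell just outside the photon orbit.

Section II sets out the metrics and hypotheses. Section III proves a finite-time estimate, and Sec. IV deduces the late-time behavior. Section V classifies the expansion histories and treats charged seeds. We conclude in Sec. VI and leave the computations to three appendices.

The signature is $(-,+,+,+)$ and $G=c=1$. A prime denotes the derivative along an affinely parametrized null geodesic of the seed. Coordinate subscripts denote partial derivatives, and $[x]_+=\max(x,0)$.

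## II. The conformally Kerr metric

### A. Overview

In ingoing coordinates the Kerr–Newman metric [14] is

$$
d\hat s^2=-\frac{\Delta}{\Sigma}(dv-j\sin^2\theta\,d\varphi)^2+2\,dr\,(dv-j\sin^2\theta\,d\varphi)+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}(P\,d\varphi-j\,dv)^2, \tag{1}
$$

where

$$
P=r^2+j^2,\qquad \Sigma=r^2+j^2\cos^2\theta,\qquad \Delta=P-2mr+Q^2 .
$$

We write $f=\Delta/P$, and $r_+$ is the larger root of $\Delta$. **Except in Sec. V E and Appendices B and C, we take $Q=0$ and $|j|\le m$.**

With $dr_*=dr/f$, the Boyer–Lindquist, retarded and Kerr–Schild times are

$$
\eta=v-r_*,\qquad u=v-2r_*,\qquad T=v-r .
$$

Since $\|\hat\nabla T\|^2=-1-(2mr-Q^2)/\Sigma$, the function $T$ is a time function on $r\ge r_+$, horizon included.

The metrics under study are

$$
g=\Omega^2\hat g,\qquad \omega=1/\Omega ,
$$

where $\Omega$ is any positive $C^2$ function. The Thakurta metric has $\Omega=a(\eta)$. The Sultana–Dyer class has $j=0$ and $\Omega=a(T)$.

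### B. The energy-momentum tensor and the energy conditions

The source is defined by the Einstein tensor of $g$. For a null geodesic of $\hat g$ with tangent $k$, the conformal transformation law [15] gives

$$
G_{\mu\nu}k^\mu k^\nu=\hat R_{\mu\nu}k^\mu k^\nu+\frac{2\omega''}{\omega}. \tag{2}
$$

For a Kerr seed the NEC is therefore equivalent to $\omega''\ge0$ along every null geodesic. Its failure implies the failure of the weak, strong and dominant conditions.

This condition is closely tied to the classification of [4]. For $j=0$ and $\omega=\omega(\eta)$,

$$
\omega''=\eta'^2\left(\omega_{\eta\eta}-\frac{2m}{r^2}\frac{dr_*}{d\eta}\,\omega_\eta\right),\qquad -1\le \frac{dr_*}{d\eta}\le1 .
$$

Hence $\omega=1+e^{-\eta/\tau}$ obeys the NEC on $r>2m$ exactly when $\tau\le2m$. Up to the endpoint, this is the black-hole range of [4].

### C. The conformal factor

Let $\mathcal D$ be a nonempty open subset of the exterior $r>r_+$ which contains the causal future, within the exterior, of each of its points. Examples are $\eta>\eta_0$ and $T>T_0$. We call a factor $\Omega$ on $\mathcal D$ *admissible* if:

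1. $g$ obeys the NEC on $\mathcal D$;
2. every null geodesic in $\mathcal D$ that escapes to $r=\infty$ is future complete for $g$.

The second hypothesis says that escaping light does not end at a finite affine distance. It holds automatically if $\Omega$ is bounded away from zero. We assume no symmetry, no monotonicity, no equation of state and no regularity at the horizon.

## III. Structural analysis

### A. Three families of light rays

In this section null geodesics have unit Killing energy, $-\hat g(k,\partial_v)=1$.

The *ingoing* and *outgoing* principal rays have the affinely parametrized tangents

$$
n=-\partial_r,\qquad l=\frac2f\,\partial_v+\partial_r+\frac{2j}{\Delta}\,\partial_\varphi . \tag{3}
$$

The outgoing ones escape to infinity, and $u$ is constant along them.

Rays with zero axial angular momentum and Carter constant $K$ satisfy [14]

$$
\Sigma\eta'=\frac{P^2}{\Delta}-j^2\sin^2\theta,\qquad \Sigma^2r'^2=P^2-K\Delta,\qquad \Sigma^2\theta'^2=K-j^2\sin^2\theta . \tag{4}
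$$

At a given point, choose $K$ equal to the local value of $P^2/\Delta$, which exceeds $j^2$. This gives two *tangential* rays. Their tangents $k_\pm$ have $r'=0$ and $\pm\theta'>0$. On the axis we take any two such rays with opposite spatial directions. At the chosen point,

$$
r''=\frac{Z}{f\Sigma^2},\qquad Z=P(2rf-r+m)=r^3-3mr^2+j^2r+mj^2 . \tag{5}
$$

The polynomial $Z$ increases for $r>2m$ and has one zero $r_p\in(2m,3m]$. This is the radius of the polar photon orbit. Since $(P^2/\Delta)_r=2PZ/\Delta^2$, a tangential ray at $r>r_p$ comes from infinity, has its periastron at the chosen point, and escapes again.

At the periastron $v'=\eta'$ and $v''=\eta''+r''/f$. By Eq. (4), $0<\eta'\le P/(f\Sigma)$ there, and $\eta''$ takes opposite values on the two rays. Let $\langle\cdot\rangle$ denote the average over the two rays. For any $F(v,r)$ with $F_{vv}\ge0$ we obtain

$$
\langle F''\rangle=F_{vv}\eta'^2+\frac{Z\,(F_v+fF_r)}{f^2\Sigma^2}\le\frac{P^2}{f^2\Sigma^2}\left[F_{vv}+\frac{Z}{P^2}(F_v+fF_r)\right]. \tag{6}
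$$

### B. Geodesic completeness

If $\lambda$ is an affine parameter for $\hat g$, then $\int\omega^{-2}d\lambda$ is one for $g$ [15]. Suppose that $\omega$ is convex along a ray and that $\omega'>0$ at some point. From there on $\omega$ grows at least linearly, so the integral converges and the ray is future incomplete. Consequently, for an admissible factor,

$$
\omega'\le0\quad\text{along every escaping ray.} \tag{7}
$$

### C. A finite-time estimate

Let $r_0$ be the exterior radius at which $f=3/8$, namely

$$
r_0=\tfrac85m+\sqrt{\tfrac{64}{25}m^2-j^2},\qquad 2.8m<r_0\le3.2m .
$$

By Eq. (5), $Z(r_0)=P\,(m-r_0/4)>0$, so $r_0>r_p$. We call the region $r_0\le r\le20m$ the *shell*, and define

$$
\bar\omega(v)=\max\{\omega\text{ on the shell at advanced time }v\},\qquad \tau_*=1000\,m .
$$

The choice of radii can be motivated as follows. If $\omega$ decreases slowly in time, the tangential rays at $r_0$ require a radial slope of about $\frac83|\omega_v|$ or more. Convexity along $n$ carries this slope outward. The outgoing rays, however, allow a slope of at most $2|\omega_v|/f$, which is less than $\frac83|\omega_v|$ far from the hole. The following theorem makes this conflict rigorous.

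**Theorem I.** *Let $\omega$ be $C^2$ near the part $v_1\le v\le v_2$ of the shell, and let $\epsilon\ge0$. Suppose that, on this part, $\omega''\ge-\epsilon$ along all unit-energy null geodesics and $l\omega\le0$ at $r=20m$. Then, for $v_1\le v\le v_2$,*

$$
\bar\omega(v)\le\bar\omega(v_2)+1.05\,e^{-(v-v_1)/\tau_*}\,[\bar\omega(v_1)-\bar\omega(v_2)]_++120\,\epsilon\,m\,(v_2-v+43m). \tag{8}
$$

*Proof.* Set $m=1$ and $x=r-r_0$, so that $0\le x<17.2$. Define

$$
\chi=e^{-(v-v_1)/1000}\left(1+\frac{x}{400}\right),\qquad \psi=v_2-v+\frac52x-\frac{x^2}{240}. \tag{9}
$$

Then $1\le1+x/400<1.05$ and $0\le\psi\le v_2-v+43$. Appendix A verifies three further properties:

- (a) along $n$, $\chi''=0$ and $\psi''=-1/120$;
- (b) at $r=r_0$, $\langle\chi''\rangle<0$ and $\langle\psi''\rangle<-1/120$;
- (c) at $r=20$, $l\chi>0$ and $l\psi>0$.

Take $\tilde\epsilon>\epsilon$, put $B=[\bar\omega(v_1)-\bar\omega(v_2)]_+$, and consider

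$$
Y=\omega-\bar\omega(v_2)-B\chi-120\,\tilde\epsilon\,\psi .
$$

We have $Y\le0$ at $v=v_1$ and at $v=v_2$. Suppose that the maximum of $Y$ on this compact part of the shell is positive. It is then attained at a point with $v_1<v<v_2$, and there are three cases.

1. The point has $r_0<r<20$. Maximality gives $Y''\le0$ along $n$, whereas (a) gives $Y''\ge\tilde\epsilon-\epsilon>0$.
2. The point has $r=r_0$. Both tangential rays have $r'=0$ and $r''>0$, so near the point they stay in the shell in both directions. Maximality gives $\langle Y''\rangle\le0$, whereas (b) gives $\langle Y''\rangle>0$.
3. The point has $r=20$. By (c), $lY<0$. Hence $Y$ increases along $-l$, which points into the shell.

Each case is contradictory, so $Y\le0$. Letting $\tilde\epsilon\to\epsilon$ gives Eq. (8). ∎

## IV. The final state of the conformal factor

**Theorem II.** *Let $\Omega$ be admissible on a Kerr seed with $|j|\le m$, and let $\Omega_\infty=\sup_{\mathcal D}\Omega\in(0,\infty]$. For every $r_1>r_p$ there are constants $C$ and $u_0$ such that*

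$$
0\le\frac1\Omega-\frac1{\Omega_\infty}\le C\,e^{-u/\tau_*}\qquad\text{for } r\ge r_1,\ u\ge u_0 . \tag{10}
$$

*Thus $\Omega$ either converges exponentially to a constant in this region or grows at least exponentially there.*

*Proof.* Put $c=1/\Omega_\infty=\inf_{\mathcal D}\omega$. We first show that $\bar\omega(v)\to c$.

Fix $p\in\mathcal D$ and let $R=\max\{r(p),20m\}$. The vectors $k_\pm$ are tangent to the cylinder $r=R$, and each is tangent to an escaping ray. By Eq. (7), $k_\pm\omega\le0$ on the cylinder. On the axis, $k_++k_-$ is a positive multiple of $\partial_v$, so $\omega_v\le0$ there.

Now consider the following future-directed causal path:

1. follow $l$ from $p$ to the cylinder;
2. follow the vector field $k_-$, within the cylinder, to the pole $\theta=0$;
3. remain at the pole for any length of time;
4. leave the pole along any integral curve of $k_+$.

The path stays in $\mathcal D$, and $\omega$ does not increase along it. Steps 2 and 4 take a bounded time, because Eq. (4) bounds $|d\theta/d\eta|$ from below. Every sufficiently late point $q$ of the cylinder can therefore be reached, and satisfies $\omega(q)\le\omega(p)$.

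Next let $q$ be a late point with $r_1\le r(q)\le R$. A tangential ray through $q$ crossed the cylinder, on its way in, at a point $q^-$. By compactness and stationarity, $v(q)-v(q^-)$ is bounded in terms of $r_1$ and $R$. The ray escapes, so $q\in\mathcal D$ and

$$
\omega(q)\le\omega(q^-). \tag{11}
$$

Taking $r_1=r_0$ gives $c\le\bar\omega(v)\le\omega(p)$ for all large $v$. Since $p$ is arbitrary, $\bar\omega(v)\to c$.

By Eq. (7), Theorem I applies with $\epsilon=0$. Letting $v_2\to\infty$, we find for all large $v_1$ and all $v\ge v_1$

$$
\bar\omega(v)-c\le1.05\,e^{-(v-v_1)/\tau_*}\,\big(\bar\omega(v_1)-c\big). \tag{12}
$$

This proves Eq. (10) at $r=20m$. Equation (11), with $R=20m$, extends it to $r_1\le r\le20m$, where $v-u$ is bounded. It extends to $r\ge20m$ along $l$, since $lu=0$ and $l\omega\le0$. ∎

For $j=0$ the radius $r_p=3m$ cannot be lowered. Indeed, take $\omega=1+[3-r/m]_+^3$. Along a ray of angular momentum $L$,

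$$
\omega''=\omega_{rr}\,r'^2+\omega_r\,L^2\,\frac{r-3m}{r^4}\ge0 .
$$

This factor is admissible and static, and it differs from $\Omega_\infty$ everywhere inside the photon sphere.

Let $A(v)=1/\bar\omega(v)$ be the least value of $\Omega$ on the shell. If $\Omega_\infty=\infty$, Eq. (12) reads

$$
A(v_1)\le1.05\,e^{-(v-v_1)/\tau_*}A(v). \tag{13}
$$

Integration over $v_1$ gives $mA\ge t/1050$, where $t=\int A\,dv$ is the elapsed time. The mass scale $M=mA$, which generalizes the mass $ma(t)$ of [4], therefore grows at least linearly in $t$. This is the growth law once proposed by Zel'dovich and Novikov [16].

## V. Analysis of cosmological models

### A. Preliminaries

Appendix B shows that there is a constant $\beta>0$, depending only on $j/m$, such that

$$
T''\le\frac{\beta}{m}\,T'^2 \tag{14}
$$

along all null geodesics in $r\ge r_+$. For $j=0$ one may take $\beta=9/28$.

If $\omega=\omega(T)$, then $\omega''=\omega_{TT}T'^2+\omega_TT''$. Such a factor is therefore admissible on $T>T_0$ whenever

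$$
\omega_T\le0,\qquad \omega_{TT}\ge\frac\beta m\,|\omega_T| . \tag{15}
$$

The resulting metric is regular across $r=r_+$, which remains the event horizon. It approaches a flat FLRW metric as $r\to\infty$.

### B. Solutions with bounded scale factor

For $\gamma\ge\beta/m$, the function $\omega=1+e^{-\gamma T}$ satisfies Eq. (15). Hence the first alternative of Theorem II occurs, with a regular horizon, for every spin. Conversely, Theorem II excludes every factor that approaches its limit only as a power of time, whatever the slicing.

In [4] the bounded models are interpreted as holes that decouple from the expansion. This picture cannot be completed within the conformal class. If $\Omega$ tends to an unbounded scale factor at spatial infinity, then $\Omega_\infty=\infty$, and Eq. (10) forces exponential growth near the hole.

### C. Solutions with unbounded scale factor

Let $a(\eta)$ be continuous, positive, nondecreasing and unbounded on $[\eta_0,\infty)$. Its cosmological time is $t=\int_{\eta_0}^\eta a\,d\eta$. We say that $\Omega$ *follows* $a$ if there are constants $C$ and $D$ such that

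$$
C^{-1}a(v-D)\le\Omega\le C\,a(v+D) \tag{16}
$$

on the shell at late times. This includes $\Omega=a(v+\sigma)$ for any function $\sigma$ bounded on the shell, and hence the slicings of [3, 6, 7, 8]. It also allows arbitrary inhomogeneities of bounded contrast.

**Theorem III.** *Let the seed be Kerr, with $|j|\le m$.*

1. *If an admissible factor follows $a$, then there is $c_0>0$ such that*
$$
a(\eta_2)\ge c_0\,e^{(\eta_2-\eta_1)/\tau_*}a(\eta_1) \tag{17}
$$
*for all large $\eta_1\le\eta_2$. In particular, $\liminf_{t\to\infty}a/t>0$.*
2. *If $\liminf_{t\to\infty}a/t>\beta/m$, then $a$ is followed by an admissible factor $\Omega(T)$ that is regular at the horizon.*

*Hence, for each fixed $j/m$, the scale factor $a$ is followed by an admissible factor for some mass $m$ if and only if $\liminf_{t\to\infty}a/t>0$.*

*Proof.* (1) Since $a$ is unbounded, $\Omega_\infty=\infty$. If $\eta_2-\eta_1\ge2D$, combine Eqs. (13) and (16) with $v_1=\eta_1+D$ and $v=\eta_2-D$. This gives Eq. (17). For shorter intervals it follows from monotonicity, after decreasing $c_0$. Integrating Eq. (17) over $\eta_1$ gives $t\le\text{const}+\tau_*a/c_0$.

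(2) Put $\gamma=\beta/m$, and choose $\mu>\gamma$ such that $dt/d\eta=a\ge\mu t$ at late times. Monotonicity gives $t(\eta+1/\mu)\ge a(\eta)/\mu$. For large $\eta$ and $s\ge1/\mu$ we thus have

$$
a(\eta+s)\ge\mu\,t(\eta+s)\ge\mu\,e^{\mu s-1}\,t(\eta+1/\mu)\ge e^{\mu s-1}a(\eta).
$$

The resulting inequality also holds for $0\le s\le1/\mu$, by monotonicity. Hence the integral

$$
\omega(T)=\gamma\int_T^\infty\frac{e^{\gamma(s-T)}-1}{a(s)}\,ds \tag{18}
$$

converges and is at most a constant times $1/a(T)$. Keeping only the range $s\le T+1/\gamma$ shows that it is at least $(e-2)/a(T+1/\gamma)$. So $\Omega$ follows $a$. Finally,

$$
\omega_T=-\gamma^2\int_T^\infty\frac{e^{\gamma(s-T)}}{a(s)}\,ds,\qquad \omega_{TT}=\frac{\gamma^2}{a(T)}+\gamma|\omega_T| ,
$$

which gives Eq. (15). ∎

A flat universe with $p=w\rho$ and $w>-1/3$ has $a/t\to0$. No admissible factor follows it, for any mass or spin. This covers dust, radiation and stiff matter.

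The threshold is the coasting universe, with $w=-1/3$ and $a\propto e^{\gamma\eta}$. It is excluded for $m\gamma<10^{-3}$ by Eq. (17). For $m\gamma\ge\beta$ it is realized by $\Omega=e^{\gamma T}$, whose Einstein tensor is

$$
G_{\mu\nu}=\gamma^2\big(2\hat\nabla_\mu T\,\hat\nabla_\nu T+\|\hat\nabla T\|^2\hat g_{\mu\nu}\big)-2\gamma\big(\hat\nabla_\mu\hat\nabla_\nu T-\hat g_{\mu\nu}\hat\Box T\big).
$$

The first term is a perfect fluid with $p=-\rho/3$, which lies strictly inside the dominant energy condition. In $\hat g$-orthonormal frames adapted to $T$, its density is at least $3\gamma^2$, while the second term is uniformly $O(\gamma)$ on $r\ge r_+$. For large $m\gamma$ the dominant energy condition therefore holds on and outside the horizon.

### D. The size of the violation

Decelerating power laws have $a\propto\eta^\alpha$ with $\alpha>0$. Suppose that, at late times, $C^{-1}v^\alpha\le\Omega\le Cv^\alpha$ on the shell and $l\Omega\ge0$ at $r=20m$. The last condition holds whenever $\Omega$ is an increasing function of a time function.

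Choose $N>2$ with $CN^{-\alpha}\le2^{-\alpha-1}/C$. For large $V$,

$$
\bar\omega(2V)-\bar\omega(NV)\ge2^{-\alpha-1}C^{-1}V^{-\alpha}.
$$

Let $\epsilon$ be the maximum of $[-\omega'']_+$ over unit-energy rays in the part $V\le v\le NV$ of the shell. The maximum exists because the shell lies outside the ergoregion.

Apply Theorem I with $(v_1,v,v_2)=(V,2V,NV)$. The exponential term is $o(V^{-\alpha})$, so $\epsilon\ge\text{const}\cdot V^{-\alpha-1}/m$. By Eq. (2), this part of the shell contains a unit-energy null vector with

$$
G_{\mu\nu}k^\mu k^\nu\le-\frac{c_1}{mV}, \tag{19}
$$

where $c_1>0$ depends only on $C$ and $\alpha$.

In the FLRW background the same quantity equals $2\alpha(\alpha+1)/\eta^2$. The violation thus exceeds the cosmological value by a factor of order $V/m$, the ratio of the Hubble radius to the size of the hole. This order is optimal, since for $\Omega=T^\alpha$ Eq. (14) gives $G_{\mu\nu}k^\mu k^\nu\ge-2\alpha\beta\,T'^2/(mT)$.

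### E. Charged seeds

For $Q\ne0$ the first term in Eq. (2) is positive in every null direction except the two principal ones. This removes the obstruction, however small the charge is.

**Theorem IV.** *Let $j^2+Q^2<m^2$ and $\alpha>0$. The Kerr–Newman seed carries an admissible factor following $a=\eta^\alpha$ if and only if $Q\ne0$. For $Q\ne0$ and any $0<\delta\le1/12$, the factor given by*

$$
\frac1\Omega=T^{-\alpha}-\delta\,\big(T+r-\sqrt{mr}\big)^{-\alpha} \tag{20}
$$

*obeys the NEC on $r\ge r_+$, $T\ge T_0$, for some $T_0$.*

The necessity of $Q\neq0$ is Theorem III. The NEC for Eq. (20) is proved in Appendix C. This factor satisfies $1\le\Omega/T^\alpha\le1/(1-\delta)$ throughout $r\ge r_+$, so it follows $a$ and its escaping rays are complete. It is analytic across the horizon, and $\Omega/T^\alpha\to1$ as $r\to\infty$. For $\delta=0=j$ it reduces to a charged metric of Sultana–Dyer type, as considered in [9].

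### F. Further considerations

Theorem I involves only a finite time interval. It therefore also constrains histories with finite conformal lifetime, such as $\Lambda$CDM.

Assume its hypotheses with $\epsilon=0$, and suppose that $A(v_2)\ge2A(v_1)$ for some $v_2\ge v_1+\tau_*$. Then Eq. (8) gives

$$
\bar\omega(v_1+\tau_*)\le\tfrac12\left(1+1.05/e\right)\bar\omega(v_1)<0.7\,\bar\omega(v_1).
$$

So if $A$ ever doubles, it must grow by more than $40\%$ within the next $1000m$ of advanced time. The mean of $m\,d\ln A/dv$ over that interval exceeds $3\times10^{-4}$. When $A$ is the cosmological scale factor, this quantity is $MH$, with $H$ the Hubble rate. A conformally Kerr hole with $MH\ll10^{-4}$ therefore cannot share in the expansion, even during a transient era.

## VI. Conclusion

We have determined the late-time behavior allowed by the NEC for arbitrary conformal rescalings of a Kerr black hole with complete escaping rays. With $\tau_*=1000m$, the results are as follows.

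1. A bounded factor converges to a constant at least as fast as $e^{-u/\tau_*}$ outside the polar photon orbit.
2. An unbounded factor grows there at least as fast as $e^{u/\tau_*}$.
3. An unbounded scale factor with infinite conformal lifetime can be followed, for some mass, exactly when $\liminf a(t)/t>0$.
4. For subextremal Kerr–Newman seeds, decelerating power laws can be followed exactly when $Q\neq0$.

Under these hypotheses, the exponential freezing found in [4] and the violations found in [11] cannot be avoided by changing the slicing, dropping the symmetry or adding rotation.

The constant $1000$ is not optimal. For $j=0$ our examples place the best time scale between $28m/9$ and $1000m$, and we have not determined it. Theorem III concerns the factor near the hole, so it does not exclude an exponentially growing inner region joined to a decelerating far region. Finally, the obstruction belongs to the conformal class. Outside that class, black holes in power-law universes can obey the weak energy condition [17].

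## Appendix A: The comparison functions

We set $m=1$ and verify the three properties of the functions (9).

(a) Along $n$ the coordinate $v$ is constant and $r$ is affine. Hence $\chi''=\chi_{rr}=0$ and $\psi''=\psi_{rr}=-1/120$.

(b) At $r_0$ we have $f=3/8$ and $P=16r_0/5$. Since $r_0\le16/5$,

$$
\frac{Z}{P^2}=\frac{1-r_0/4}{P}=\frac5{16}\left(\frac1{r_0}-\frac14\right)\ge\frac5{256}.
$$

Moreover, at $x=0$,

$$
\chi_{vv}=10^{-6}\chi,\qquad \chi_v+f\chi_r=-\frac{10^{-3}}{16}\chi,\qquad \psi_{vv}=0,\qquad \psi_v+f\psi_r=-\frac1{16}.
$$

For $\chi$, the bracket in Eq. (6) is at most $10^{-3}\chi\,(10^{-3}-5/4096)<0$. For $\psi$, using $P\ge\Sigma$,

$$
\langle\psi''\rangle\le-\frac{64}{9}\cdot\frac5{4096}=-\frac5{576}<-\frac1{120}.
$$

(c) At $r=20$ we have $f\ge1-2/r=9/10$. By Eq. (3),

$$
10^3\,e^{(v-v_1)/1000}\,l\chi\ge\frac52-\frac{20}{9}(1.05)=\frac16,\qquad l\psi\ge\frac52-\frac{17.2}{120}-\frac{20}9>0.13 .
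$$

## Appendix B: Null geodesics in Kerr–Schild coordinates

Here $Q$ may be nonzero, and $m=1$. In Cartesian Kerr–Schild coordinates $(T,\mathbf x)$ the seed is the Minkowski metric plus

$$
\frac{2r-Q^2}{\Sigma}\,n_\mu n_\nu ,
$$

and $r$ is the oblate spheroidal radius. We normalize a null geodesic by $T'=1$ at the point considered.

The coefficient above is positive on $r\ge r_+$, so $|\mathbf x'|\le1$. The Euclidean gradient of $r$ has squared length $P/\Sigma$. Hence

$$
r'^2\le P/\Sigma\le1+j^2/r^2\le2 . \tag{B1}
$$

For large $r$ the Christoffel symbols are $O(r^{-2})$ and $|\mathbf x'|^2=1+O(r^{-1})$. Also $r-|\mathbf x|=O(r^{-1})$, with one more inverse power for each derivative. Thus, uniformly in the null direction,

$$
T''=O(r^{-2}),\qquad r''=\frac{1-r'^2}{r}+O(r^{-2}). \tag{B2}
$$

On any range $r_+\le r\le r_2$, the normalized null vectors form a compact set modulo time translations. Together with Eq. (B2), this proves Eq. (14).

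For $j=Q=0$, the geodesic equations with angular momentum $L$ are

$$
v''=-\frac{v'^2}{r^2}+\frac{L^2}{r^3},\qquad r''=\frac{L^2(r-3)}{r^4}.
$$

With $r'=v'-1$, the null condition gives $L^2/r^2=2v'-(1+2/r)v'^2$. Therefore, for $r\ge2$,

$$
T''=\frac1{r^2}\left[6v'-\left(4+\frac6r\right)v'^2\right]\le\frac{9}{4r^2+6r}\le\frac9{28}.
$$

## Appendix C: The null energy condition for the charged models

Set $m=1$ and $h=r-\sqrt r$. Since $r_+>1$, on $r\ge r_+$ we have

$$
0<h<r,\qquad \tfrac12<h_r<1,\qquad h_{rr}=\tfrac14r^{-3/2}.
$$

Let $z=T/(T+h)\in(0,1)$, and normalize $T'=1$. Differentiating Eq. (20) twice gives

$$
T^\alpha\omega''=\frac{\alpha(\alpha+1)}{T^2}\left[1-\delta z^{\alpha+2}(1+h')^2\right]+\frac\alpha T\,W,
$$

where

$$
W=\delta z^{\alpha+1}h''-(1-\delta z^{\alpha+1})\,T'' .
$$

By Eq. (B1), $(1+h')^2\le(1+\sqrt2)^2<6$. Since $\delta\le1/12$,

$$
T^\alpha\omega''\ge\frac{\alpha(\alpha+1)}{2T^2}+\frac\alpha T\,W . \tag{C1}
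$$

The Ricci tensor of the seed is that of a non-null Maxwell field with principal directions $n$ and $l$. Hence $\hat R_{\mu\nu}k^\mu k^\nu\ge0$, with equality only in those two directions. On the horizon the outgoing direction is that of the regular field $fl$.

By Eqs. (B1) and (B2),

$$
h''=h_{rr}r'^2+h_rr''\ge\tfrac14r^{-3/2}-O(r^{-2}).
$$

We can therefore fix $r_2$ so large that $\delta\,2^{-\alpha-1}h''\ge|T''|$ for $r\ge r_2$. For $T>r_2$ there are three zones.

1. **$r\ge T$.** Here $h''\ge0$ and $|T''|\le\text{const}/T^2$. The second term of Eq. (C1) is at least $-\text{const}/T^3$, so $\omega''>0$ for large $T$.

2. **$r_2\le r\le T$.** Here $z\ge1/2$. Thus $W\ge0$ and $\omega''>0$.

3. **$r_+\le r\le r_2$.** On the compact set of normalized null vectors, $W$ converges uniformly as $T\to\infty$ to
$$
W_\infty=\delta h''-(1-\delta)T''.
$$
Principal rays have $r''=0$, so on them $W_\infty=\delta h_{rr}r'^2-(1-\delta)v''$. Ingoing rays have $v''=0$ and $r'\ne0$, which gives $W_\infty>0$.

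   Outgoing rays have $v'\neq0$ and, by Eq. (3), $v''=-\frac12f_rv'^2$. This extends to the horizon by continuity. Now
$$
f_r=\frac{2(r^2-Q^2r-j^2)}{P^2}>0\qquad(r\ge1),
$$
because the numerator is increasing and equals $2(1-Q^2-j^2)>0$ at $r=1$. So $W_\infty>0$ on outgoing rays as well.

   It follows that $W>0$, and hence $\omega''>0$, on a fixed open neighborhood of the principal directions for all large $T$. Outside that neighborhood, $\hat R_{\mu\nu}k^\mu k^\nu$ has a positive lower bound, while $2\omega''/\omega\ge-\text{const}/T$.

In all three zones, Eq. (2) gives $G_{\mu\nu}k^\mu k^\nu>0$ once $T$ exceeds a fixed $T_0$. This completes the proof of Theorem IV. ∎
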